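\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathds{1}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Stability and total variation estimates for TCP networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider file transfers that arrive at random in a network of links with
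  finite capacities. Each transfer follows the additive increase,
  multiplicative decrease rule of TCP, and losses occur when a link saturates.
  We prove that this piecewise deterministic Markov process is ergodic if and
  only if the traffic offered to each link is below its capacity. This holds
  for every topology and all file size distributions with finite mean, with no
  assumption of time scale separation. The convergence in total variation is
  exponential if the sizes have an exponential moment, and has the optimal
  polynomial order if they have a moment of order $p>1$.
\end{abstract}

{\footnotesize
\noindent\textbf{AMS-MSC.} 60K25 ; 60K30 ; 60J25 ; 68M12 ; 90B18

\tableofcontents
}

\section{Introduction and main results}

A source that sends a file with the TCP protocol does not know how much
bandwidth is available. It raises its rate linearly until a packet is lost, then
multiplies it by a factor $\beta\in(0,1)$, usually $1/2$. When losses have a
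given intensity $q>0$ per unit of data, the rate is a Markov process on
$[0,\infty)$ with generator
\begin{equation}\label{eq:gen}
  f\mapsto af'+qJ_\beta f,\qquad J_\beta f(x)=x\big(f(\beta x)-f(x)\big),
\end{equation}
where the slope $a>0$ depends on the round trip time. We call it the TCP process
with parameters $(a,\beta,q)$. For $a=q=1$ it has a unique invariant law
$\omega_\beta$, whose moments are all finite \cite{DGR,GRZ}; we write
$\bar\omega_\beta$ for its mean. In general the invariant law is the image of
$\omega_\beta$ by $y\mapsto y\sqrt{a/q}$. Following \cite{CMP}, Bardet,
Christen, Guillin, Malrieu and Zitt \cite{BCGMZ} obtained for $\beta=1/2$
explicit exponential rates of convergence in Wasserstein and total variation
distances.

In a network, the losses of a flow are caused by the other flows, which come and
go. Let us describe the resulting process. There is a finite set $\cL$ of links,
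with capacities $c_l>0$, and a finite set $\cR$ of classes. Class $r$ has a
slope $a_r>0$, a factor $\beta_r\in(0,1)$ and a route, which is a nonempty set
of links; we write $l\in r$ if $l$ is on this route. Flows of class $r$ arrive
according to a Poisson process of intensity $\lambda_r>0$, and their sizes are
copies of a positive integrable random variable $S_r$. All these inputs are
independent. We set $\lambda=\sum_r\lambda_r$ and $\rho_r=\lambda_r\dE S_r$.

A flow $i$ present in the network has a class $r(i)$, a rate $x_i\geq0$ and a
residual size $\sigma_i>0$. The \emph{load} of a link is the sum of the rates of
the flows that use it. The dynamics is as follows.
\begin{enumerate}
\item A flow arrives with rate $0$. Between jumps, $x_i'=a_{r(i)}$ and
  $\sigma_i'=-x_i$. The flow leaves when $\sigma_i$ reaches $0$.
\item When the load of link $l$ reaches $c_l$, a loss occurs: one flow $i$ using
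  $l$ is chosen, with probability $x_i/c_l$, and $x_i$ is multiplied by
  $\beta_{r(i)}$.
\end{enumerate}
In case of a tie, departures are treated first, then the links in a fixed order,
each only if it is still saturated. We obtain a piecewise deterministic Markov
process ${(Z_t)}_{t\geq0}$ in the sense of \cite{Davis}, on the set of finite
configurations $z$ in which all loads are below capacity. We denote its
semigroup by $(P_t)$, the number of flows by $N(z)$, and we set
$|z|=\sum_i(1+\sigma_i)$. The same process without arrivals and departures is
called the \emph{persistent network}. Persistent networks with losses forced at
saturation go back to Baccelli and Hong \cite{BH}; for one link and one loss per
saturation, see \cite{ABTV}.

No protocol can keep the network stable unless
\begin{equation}\label{eq:load}
  \sum_{r\ni l}\rho_r<c_l\qquad\text{for all }l\in\cL.
\end{equation}
Whether this condition is sufficient for TCP is a basic question on congestion
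control. It is not just a matter of keeping links busy, since Pareto efficient
ways of sharing the bandwidth can be unstable under \eqref{eq:load}, see
\cite{BM}. The question has mostly been studied in the model of Massouli\'e and
Roberts \cite{MR00}, which replaces the protocol by a hypothesis of \emph{time
scale separation}: at every instant, the rates are assumed to solve an
optimization problem as in \cite{KMT}. For this model, stability under
\eqref{eq:load} is proved in \cite{BM,VLK} for exponential sizes. General sizes
are treated in \cite{Bramson} for max-min fairness, and in \cite{PTFA,FW} for
the fluid model of $\alpha$-fairness. The hypothesis is removed in \cite{LSS,MS}
for algorithms in which the sources compute their rates from explicit prices or
queue lengths.

Less is known for the random dynamics of TCP itself. Transfers of finite size
have been studied on a single link through approximations and mean field models
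\cite{KK,BCDM}. For persistent flows in a network with smooth loss functions,
Graham and Robert \cite{GR} derived a mean field limit, whose fixed points are
studied in \cite{GRV}. One difficulty is that flows which see the same losses
might oscillate together instead of settling at a fixed point.

The purpose of this paper is to show that \eqref{eq:load} is exactly the
stability condition of $Z$, and to estimate its speed of convergence.

\begin{thm}\label{th:stable}
  The process $Z$ has an invariant probability measure if and only if
  \eqref{eq:load} holds. In that case this measure $\pi$ is unique,
  $\int N^2\,d\pi<\infty$, and for every initial state $z$,
  \[
  \lim_{t\to\infty}\TV{\delta_zP_t-\pi}=0.
  \]
\end{thm}

\begin{thm}\label{th:rate}
  Assume \eqref{eq:load}. If the sizes have a finite moment of order $p>1$,
  there is $C$ such that, for all $z$ and $t>0$,
  \[
  \TV{\delta_zP_t-\pi}\leq C\Big(\frac{1+|z|}{t}\Big)^{p-1}.
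  \]
  If they have a finite exponential moment, there are $C,\alpha>0$ such that,
  for all $z$ and $t>0$,
  \[
  \TV{\delta_zP_t-\pi}\leq Ce^{C|z|-\alpha t}.
  \]
\end{thm}

The proofs rest on the fact that a crowded network quickly finds a particular
allocation, called \emph{minimum potential delay} in \cite{MR99}.

\begin{defi}
  Let $\kappa_r=a_r\bar\omega_{\beta_r}^2$. Given a probability vector $\nu$ on
  $\cR$, let $\cR_+=\{r:\nu_r>0\}$. The \emph{fair allocation}
  ${(\xi_r(\nu))}_{r\in\cR_+}$ is the unique minimizer of
  $\sum_{r\in\cR_+}\nu_r\kappa_r/\xi_r$ among the positive vectors such that
  $\sum_{r\ni l}\nu_r\xi_r\leq c_l$ for all $l$. We set
  $q_r(\nu)=\kappa_r/\xi_r(\nu)^2$.
\end{defi}

By convexity, a vector $\xi$ satisfying these constraints is the fair allocation
if and only if
\begin{equation}\label{eq:opt}
  \sum_{r\in\cR_+}\frac{\kappa_r}{\xi_r^2}(b_r-\nu_r\xi_r)\leq0
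  \quad\text{whenever $b\geq0$ and $\sum_{r\ni l}b_r\leq c_l$ for all $l$.}
\end{equation}
The stationary TCP process with parameters $(a_r,\beta_r,q_r(\nu))$ has mean
$\xi_r(\nu)$.

\begin{thm}\label{th:fair}
  Consider a sequence of persistent networks with $n_r$ flows of class $r$ and
  arbitrary initial rates, such that $N=\sum_rn_r\to\infty$ and $n/N\to\nu$. Set
  $X_i(t)=Nx_i(t/N)$ and let $t_N\to\infty$. Fix $r_1,\dots,r_k\in\cR_+$ and
  choose distinct flows $i_1,\dots,i_k$ of these classes uniformly at random.
  Then the processes $X_{i_j}(t_N+\cdot)$ converge jointly in law to independent
  stationary TCP processes with parameters $(a_{r_j},\beta_{r_j},q_{r_j}(\nu))$.
\end{thm}

\begin{rem}
  The sequence $t_N$ may grow arbitrarily slowly or fast. Thus
  Theorem~\ref{th:fair} derives both the process \eqref{eq:gen} and the
  optimization principle from the dynamics, uniformly in time. Its proof uses
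  compactness, so the constants in Theorem~\ref{th:rate} are not explicit,
  unlike those of \cite{BCGMZ}. Like \eqref{eq:gen}, the model has no feedback
  delay, no buffers and no minimal rate.
\end{rem}

Section~\ref{se:apriori} collects some elementary estimates.
Theorem~\ref{th:fair} is proved in Section~\ref{se:fair}. The main new tool
there is a Lyapunov function for the mean field dynamics, a potential delay in
which each flow is weighted according to its rank. Section~\ref{se:tv} contains
the proofs of Theorems~\ref{th:stable} and~\ref{th:rate}, where we adapt the
function that Paganini, Tang, Ferragut and Andrew \cite{PTFA} introduced for
fluid models.

\section{A priori estimates}\label{se:apriori}

We write $c_-=\min_lc_l$, $c_+=\sum_lc_l$, $a_+=\max_ra_r$ and
$\beta_+=\max_r\beta_r$. The sum of all rates never exceeds $c_+$. The letter
$C$ denotes finite constants that may change from line to line.

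\subsection{The invariant measure of a single flow}

\begin{lem}\label{le:Pi}
  The measure
  \[
  \Pi_\beta(dy,du)=y\,\ind_{\{\beta y<u<y\}}\,\omega_\beta(dy)\,du
  \]
  is a probability measure with marginals $(1-\beta)y^2\omega_\beta(dy)$ and
  $\omega_\beta(du)$. Moreover $\omega_\beta$ has a positive density on
  $(0,\infty)$.
\end{lem}

\begin{proof}
  The first marginal is obtained by integrating in $u$. If $f'$ is continuous
  with compact support, invariance gives
  $\int f'\,d\omega_\beta=-\int J_\beta f\,d\omega_\beta=\int f'(u)\,d\Pi_\beta$.
  This identifies the second marginal, and shows that $\omega_\beta$ has the
  density $u\mapsto\int_u^{u/\beta}y\,\omega_\beta(dy)$. The support of
  $\omega_\beta$ is stable under positive translations and under
  $y\mapsto\beta y$. So it is $[0,\infty)$, and the density is positive.
\end{proof}

\subsection{The number of losses}

\begin{lem}\label{le:losses}
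  Let $\Lambda=2a_+/((1-\beta_+)c_-)$. In a network with at most $N$ flows and
  no arrivals, the number of losses at a given link in a time interval of length
  $t$ is stochastically dominated by a sum of $\lfloor2+\Lambda N^2t\rfloor$
  independent geometric variables with mean $2$.
\end{lem}

\begin{proof}
  Call a loss at $l$ \emph{large} if the chosen flow has rate at least
  $c_l/(2N)$. The other flows carry less than half of the load, so given the
  past, each loss at $l$ is large with probability at least $1/2$. Suppose that
  there are $k$ large losses in the interval. The load is $c_l$ just before the
  first and just before the last. In between it gains at most $a_+Nt$ and loses
  at least $(k-1)(1-\beta_+)c_l/(2N)$. Hence $k\leq1+\Lambda N^2t$.
\end{proof}

In particular, losses do not accumulate and $Z$ is defined for all times.

\begin{cor}\label{co:few}
  Let $\theta=e^{-\lambda}/2$. For each $K$ there is $s_*=s_*(K)>0$ such that,
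  from any state with at most $K$ flows, the following event has probability at
  least $\theta$: during $[0,1]$ no flow arrives, and each flow either leaves or
  sends an amount at least $s_*$.
\end{cor}

\begin{proof}
  Condition on the absence of arrivals. The mean number of losses is at most
  $2|\cL|(2+\Lambda K^2)$, and each one hits a flow of rate less than $v$ with
  conditional probability at most $Kv/c_-$. For $v=v(K)$ small enough, this
  never happens with probability at least $1/2$. In that case
  $x_i(t)\geq\min(a_{r(i)}t,\beta_{r(i)}v)$ as long as flow $i$ is present.
\end{proof}

\section{Convergence to the fair allocation}\label{se:fair}

In this section we prove Theorem~\ref{th:fair}. Seen from time $t_N$, the
network is close to a solution of a mean field equation on the whole time axis.
We shall show that every such solution is constant.

\subsection{The mean field equation}

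\begin{defi}
  An \emph{entire solution} consists of weakly continuous families
  ${(\mu_{r,t})}_{t\in\dR}$, $r\in\cR_+$, of probability measures on
  $[0,\infty)$, with means $m_r(t)$, and of bounded measurable functions
  $p_l\geq0$ on $\dR$, with the following properties. Let
  $q_r=\sum_{l\in r}p_l$. For $s<t$ and $f\in C^1_c([0,\infty))$,
  \begin{equation}\label{eq:mf}
    \mu_{r,t}(f)-\mu_{r,s}(f)
    =\int_s^t\mu_{r,v}\big(a_rf'+q_r(v)J_{\beta_r}f\big)\,dv.
  \end{equation}
  For each link $l$ and all $t$,
  \begin{equation}\label{eq:slack}
    \sum_{r\ni l}\nu_rm_r(t)\leq c_l,
    \quad\text{with equality for almost every $t$ such that $p_l(t)>0$.}
  \end{equation}
\end{defi}

The rescaled rates $X_i$ form a persistent network with the same slopes and with
capacities $Nc_l$. Let $\mu^N_{r,t}$ be their empirical measure in class $r$ at
time $t_N+t$. Let $P^N_l$ be the step function, null at $0$, that increases by
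$1/(Nc_l)$ at $t$ for each loss at $l$ at time $t_N+t$. Both are taken constant
for $t\leq-t_N$. In integrals against $dP^N_l$, the integrand is evaluated just
before the loss. We set $Q^N_r=\sum_{l\in r}P^N_l$.

\begin{lem}\label{le:tight}
  The sequence $({(\mu^N_r)}_{r\in\cR_+},{(P^N_l)}_{l\in\cL})$ is tight. Its
  limit points are almost surely continuous and, with $p_l=P_l'$, are entire
  solutions.
\end{lem}

\begin{proof}
  By Lemma~\ref{le:losses}, $P^N_l(t)-P^N_l(s)$ is bounded in $L^2$ and is at
  most $2\Lambda(t-s)/c_-+o(1)$ in probability. The nondecreasing processes
  $P^N_l$ are therefore tight, with $2\Lambda/c_-$-Lipschitz limits. For
  $r\in\cR_+$, the measures $\mu^N_{r,t}$ have means at most $Nc_+/n_r$, so they
  stay in a weakly compact set. For $f\in C^1_c$ a loss changes $\mu^N_{r,t}(f)$
  by $O(1/N)$, hence
  \[
  |\mu^N_{r,t}(f)-\mu^N_{r,s}(f)|\leq C_f\big(t-s+Q^N_r(t)-Q^N_r(s)\big).
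  \]
  This gives tightness and the continuity of the limits. A loss at $l$ hits a
  flow $i$ using $l$ with probability $X_i/(Nc_l)$, so that
  \[
  \mu^N_{r,t}(f)-\mu^N_{r,s}(f)-a_r\int_s^t\mu^N_{r,v}(f')\,dv
  -\int_s^t\mu^N_{r}(J_{\beta_r}f)\,dQ^N_r
  \]
  is a martingale in $t\geq s$, with variance $O(1/N)$. The functions $f'$ and
  $J_{\beta_r}f$ are bounded and continuous, and \eqref{eq:mf} follows in the
  limit.

  The inequality in \eqref{eq:slack} comes from Fatou's lemma. For the equality
  we must check that a saturated link is not filled by a few very fast flows.
  Fix $M>0$ and an interval of length $T$. Since $\sum_iX_i\leq Nc_+$, at most
  $N(c_++a_+T)/((1-\beta_+)M)$ losses in this interval hit a flow with $X_i>M$.
  Just before a loss at $l$, the nonnegative quantity
  $c_l-N^{-1}\sum_{i:\,l\in r(i)}X_i\wedge M$ is at most $c_l$ times the
  probability that such a flow is hit. Integrating over the interval, we get
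  \[
  \dE\int\Big(c_l-\frac1N\sum_{i:\,l\in r(i)}X_i\wedge M\Big)\,dP^N_l
  \leq\frac{c_++a_+T}{(1-\beta_+)M}.
  \]
  The classes outside $\cR_+$ contribute $o(1)$ to the integrand. In the limit,
  the same bound thus holds for $\dE\int(c_l-\sum_{r\ni l}\nu_rm_r)p_l\,dt$. It
  remains to let $M\to\infty$.
\end{proof}

\subsection{A Lyapunov function}

We fix an entire solution and a class $r\in\cR_+$, and drop the indices $r$ and
$\beta_r$ in this subsection.

\begin{lem}\label{le:moments}
  One has $\sup_t\int x^{-4}\mu_t(dx)<\infty$. The mean $m$ is locally
  absolutely continuous and, with the convention $0\cdot\infty=0$,
  \begin{equation}\label{eq:mean}
    m'(t)=a-q(t)(1-\beta)\int x^2\mu_t(dx)\quad\text{for almost every }t.
  \end{equation}
\end{lem}

\begin{proof}
  Since $m$ is bounded and $|Jf(x)|\leq2x\|f\|_\infty$, a cutoff extends
  \eqref{eq:mf} to bounded $C^1$ functions with bounded derivative. Take
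  $f(x)=(x+\delta)^{-4}$ with $\delta>0$. Then $f'=-4f^{5/4}$ and
  $Jf\leq\beta^{-4}f^{3/4}$. By Jensen's inequality, $v(t)=\mu_t(f)$ satisfies
  \[
  v'\leq-4av^{5/4}+\|q\|_\infty\beta^{-4}v^{3/4}.
  \]
  If $v$ exceeded $(\|q\|_\infty\beta^{-4}/4a)^2$ at some time, it would tend to
  infinity as $t\to-\infty$, whereas $v\leq\delta^{-4}$. Letting $\delta\to0$
  gives the first claim. For the second, take $f(x)=M(1-e^{-x/M})$. As
  $M\to\infty$, the functions $f$, $f'$ and $-Jf$ increase to $x$, $1$ and
  $(1-\beta)x^2$.
\end{proof}

For the Markovian coupling of \cite{CMP,BCGMZ}, the trouble comes from the jumps
that only one coordinate makes. Here we couple $\mu_t$ and $\omega$ anew at each
time, by rank. Let $F_t$ and $\Omega$ be their distribution functions. For
$y>0$, set
\[
G_t(y)=\inf\{x:F_t(x)\geq\Omega(y)\}\qquad\text{and}\qquad R_t(y)=G_t(y)/y.
\]
The map $G_t$ is nondecreasing and sends $\omega$ to $\mu_t$. Define
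\[
A(t)=\int\frac{y^2}{G_t(y)}\,\omega(dy).
\]
By Lemma~\ref{le:moments} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:ui}
  \sup_t\int\frac{y^2+y^4}{G_t(y)^2}\,\omega(dy)<\infty.
\end{equation}
In particular $A$ is bounded. If $\mu_t$ is a dilation of $\omega$, then
$aA=\kappa/m$ is the potential delay. The next inequality is the key to the
paper.

\begin{prop}\label{pr:key}
  The function $A$ is locally absolutely continuous and, for almost every $t$,
  \[
  aA'(t)+q(t)m'(t)\leq-\cD(t),\quad\text{where}\quad
  \cD(t)=\int\Big(q(t)R_t(y)-\frac{a}{R_t(u)}\Big)^2\,\Pi(dy,du).
  \]
\end{prop}

\begin{proof}
  We first differentiate $A$. Let $\Theta(v)=\int_0^v\Omega^{-1}(v')^2\,dv'$, a
  continuous convex function on $[0,1]$. As $G_t(y)\leq x$ is equivalent to
  $\Omega(y)\leq F_t(x)$, Fubini's theorem gives
  \begin{equation}\label{eq:euler}
    A(t)=\int_0^\infty\frac{\Theta(F_t(x))}{x^2}\,dx,\qquad
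    \int R_t^{-2}\,d\omega=2\int_0^\infty\frac{\Theta(F_t(x))}{x^3}\,dx,
  \end{equation}
  and we also have
  \begin{equation}\label{eq:theta}
    \Theta'(F_t(x))=\int_0^\infty2u\,\ind_{\{G_t(u)\leq x\}}\,du.
  \end{equation}
  Equation \eqref{eq:mf} extends in the usual way to the time dependent test
  functions $g(x-at)$, $g\in C^2_b(\dR)$. Let $g$ converge boundedly to the
  indicator of $(-\infty,x_0]$. We find that, for every $x_0\in\dR$, the
  function $t\mapsto F_t(x_0+at)$ is nondecreasing and absolutely continuous,
  with derivative $q(t)\Phi_t(x_0+at)$, where
  \[
  \Phi_t(x)=\int w\,\ind_{\{\beta w\leq x<w\}}\,\mu_t(dw).
  \]
  Along the half-line $x=x_0+at>0$, the function $\Theta(F_t(x))/x^2$ is thus
  locally absolutely continuous, with derivative
  \[
  q(t)\frac{\Theta'(F_t(x))\Phi_t(x)}{x^2}-2a\frac{\Theta(F_t(x))}{x^3}.
  \]
  (The first term is $0$ when $F_t(x)=1$, since then $\Phi_t(x)=0$.) There is no
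  boundary term at $x=0$, because
  $\Theta(F_t(x))\leq\Theta(1)F_t(x)\leq Cx^4$. We integrate in $t$, then in
  $x_0$. By \eqref{eq:ui}, \eqref{eq:euler} and Tonelli's theorem, $A$ is
  locally absolutely continuous and
  \begin{equation}\label{eq:dA}
    A'=qI-a\int R^{-2}\,d\omega,\qquad
    I=\int_0^\infty\frac{\Theta'(F(x))\Phi(x)}{x^2}\,dx,
  \end{equation}
  where we now omit the time.

  Let us bound $I$. By \eqref{eq:theta}, $I=\int G(y)j(y)\,\omega(dy)$, where,
  with $w=G(y)$,
  \[
  j(y)=\iint\frac{2u}{x^2}\,\ind_{\{\beta w\leq x<w,\ G(u)\leq x\}}\,du\,dx.
  \]
  The values $u\geq y$ do not contribute, since $G$ is nondecreasing. For
  $u\leq\beta y$ we only keep the constraint $\beta w\leq x<w$. For
  $\beta y<u<y$ we only keep $G(u)\leq x<w$. This gives
  \begin{align*}
    j(y)&\leq\beta^2y^2\Big(\frac1{\beta w}-\frac1w\Big)
    +\int_{\beta y}^y2u\Big(\frac1{G(u)}-\frac1w\Big)\,du\\
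    &=-(1-\beta)\frac{y^2}{w}+2\int_{\beta y}^y\frac{du}{R(u)}.
  \end{align*}
  We multiply by $w=yR(y)$ and integrate. Lemma~\ref{le:Pi} yields
  \[
  I\leq-1+2\int\frac{R(y)}{R(u)}\,d\Pi,
  \]
  as well as
  \[
  \int R^{-2}\,d\omega=\int R(u)^{-2}\,d\Pi\qquad\text{and}\qquad
  (1-\beta)\int x^2\,\mu(dx)=\int R(y)^2\,d\Pi.
  \]
  Inserting these relations in \eqref{eq:mean} and \eqref{eq:dA}, we see that
  the terms $\pm aq$ cancel and that
  \[
  aA'+qm'\leq\int\Big(2aq\frac{R(y)}{R(u)}-\frac{a^2}{R(u)^2}
  -q^2R(y)^2\Big)\,d\Pi=-\cD.\qedhere
  \]
\end{proof}

\subsection{From the mean field equation to individual flows}

\begin{prop}\label{pr:liouville}
  For every entire solution and every $r\in\cR_+$, the function $q_r$ equals
  $q_r(\nu)$ almost everywhere, and $\mu_{r,t}$ is for all $t$ the invariant law
  of the TCP process with parameters $(a_r,\beta_r,q_r(\nu))$.
\end{prop}

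\begin{proof}
  The function $\sum_{r\ni l}\nu_rm_r$ has zero derivative almost everywhere on
  the set where it equals $c_l$. By \eqref{eq:slack}, almost everywhere,
  \[
  \sum_{r}\nu_rq_rm_r'=\sum_lp_l\Big(\sum_{r\ni l}\nu_rm_r\Big)'=0.
  \]
  By Proposition~\ref{pr:key}, the bounded function $\cA=\sum_r\nu_ra_rA_r$ then
  satisfies $\cA'\leq-\sum_r\nu_r\cD_r$. Hence each $\cD_r$ is integrable on
  $\dR$.

  Consider a sequence of times $t_k$, outside the exceptional sets of
  \eqref{eq:slack}, such that $\cD_r(t_k)\to0$ for all $r$. Along a subsequence,
  $p_l(t_k)\to p_l^*$, $q_r(t_k)\to q^*_r=\sum_{l\in r}p^*_l$, and $\mu_{r,t_k}$
  converges weakly to a probability measure. This measure does not charge $0$,
  by Lemma~\ref{le:moments}. So $R_{r,t_k}$ converges almost everywhere to a
  positive finite function $R^*_r$. Fatou's lemma and Lemma~\ref{le:Pi} give
  \[
  q^*_rR^*_r(y)R^*_r(u)=a_r\quad\text{for almost every $(y,u)$ such that }
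  \beta_ry<u<y.
  \]
  Thus $q_r^*>0$, and $R^*_r$ is almost everywhere constant near each point of
  $(0,\infty)$. Consequently $R^*_r=\sqrt{a_r/q^*_r}$ almost everywhere.

  Next, the inequality
  \[
  q_r^2\int R_r(y)^2\,d\Pi_{\beta_r}\leq2\cD_r
  +2a_r^2\int R_r^{-2}\,d\omega_{\beta_r}
  \]
  and \eqref{eq:ui} show that the second moments of $\mu_{r,t_k}$ are bounded
  for large $k$. Therefore $m_r(t_k)$ tends to
  $\xi_r:=\bar\omega_{\beta_r}\sqrt{a_r/q^*_r}$, and $q^*_r=\kappa_r/\xi_r^2$.
  By \eqref{eq:slack}, $\sum_{r\ni l}\nu_r\xi_r\leq c_l$, with equality if
  $p^*_l>0$. The sum in \eqref{eq:opt} is then at most
  $\sum_lp^*_l(\sum_{r\ni l}b_r-c_l)\leq0$. We conclude that $\xi=\xi(\nu)$ and
  $q^*_r=q_r(\nu)$. Finally, \eqref{eq:ui} provides the uniform integrability
  needed to get
  \[
  \cA(t_k)\longrightarrow\sum_{r\in\cR_+}\nu_r\kappa_r/\xi_r(\nu).
  \]

  There are such sequences tending to $-\infty$ and to $+\infty$. The monotone
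  function $\cA$ thus has the same limit at both ends, so it is constant and
  each $\cD_r$ vanishes almost everywhere. Applying the above to constant
  sequences proves the claim for almost every $t$. It extends to all $t$ for
  $\mu_{r,t}$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fair}]
  Lemma~\ref{le:tight} and Proposition~\ref{pr:liouville} show that, for
  $r\in\cR_+$ and $T>0$,
  \begin{equation}\label{eq:Q}
    \sup_{0\leq t\leq T}|Q^N_r(t)-q_r(\nu)t|\longrightarrow0
  \end{equation}
  in probability, hence in $L^1$ by Lemma~\ref{le:losses}. They also show that
  $\mu^N_{r,0}$ converges in probability to the corresponding invariant law. Let
  $\tilde X_j=X_{i_j}(t_N+\cdot)$. The law of $\tilde X(0)$ then converges to
  the product of the invariant laws.

  On $[0,T]$, both the supremum and the total variation of $\tilde X_j$ are at
  most $\tilde X_j(0)+2a_+T$. Its number of jumps minus
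  $\int\tilde X_j\,dQ^N_{r_j}$ is a martingale. By \eqref{eq:Q} and Aldous'
  criterion, $\tilde X$ is tight. For $f\in C^\infty_c([0,\infty)^k)$, the
  process
  \[
  f(\tilde X(t))-\sum_{j=1}^k\int_0^t\Big(a_{r_j}\partial_jf(\tilde X)\,ds
  +J^{(j)}f(\tilde X)\,dQ^N_{r_j}\Big)
  \]
  is a martingale, where $J^{(j)}$ is $J_{\beta_{r_j}}$ acting on the $j$-th
  variable. The function $J^{(j)}f$ is bounded and Lipschitz. After an
  integration by parts, \eqref{eq:Q} shows that replacing $dQ^N_{r_j}$ by
  $q_{r_j}(\nu)\,ds$ causes an error that tends to $0$ in probability. This
  error is bounded in $L^2$. Every limit point of $\tilde X$ thus solves the
  martingale problem of $k$ independent TCP processes. This problem is well
  posed, since the jump rates are locally bounded and the paths grow at most
  linearly.
\end{proof}

\section{Convergence in total variation distance}\label{se:tv}

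We now let the flows arrive and leave. Except for the necessity part of
Theorem~\ref{th:stable}, we assume \eqref{eq:load}. We fix $\varepsilon>0$ such
that $b_r=(1+\varepsilon)\rho_r$ satisfies $\sum_{r\ni l}b_r\leq c_l$ for
all~$l$.

\subsection{A guaranteed service}

With $N$ flows, the fair allocation is reached in a time of order $1/N$. We need
a version of this fact that is uniform over all populations. Set
\[
\Gamma(\nu,\xi)=\sum_{r\in\cR}\kappa_r
\Big(\frac{\rho_r}{\xi_r^2}-\frac{\xi_r\nu_r^3}{b_r^2}\Big).
\]

\begin{lem}\label{le:service}
  There are $\gamma,M>0$ such that, for every $\eta>0$, one can find $T$ and
  $K_0$ with the following property. For every population $n$ of total size
  $N\geq K_0$, there is $\xi\in(0,M]^\cR$ such that
  $\Gamma(n/N,\xi)\leq-4\gamma$ and, in the persistent network with any initial
  rates,
  \begin{equation}\label{eq:deficit}
    \dE\sum_i(d_i-s_i)_+\leq\eta\tau,\quad\text{where}\quad
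    \tau=\frac TN,\quad d_i=\frac{\xi_{r(i)}\tau}N,\quad
    s_i=\int_0^\tau x_i(t)\,dt.
  \end{equation}
\end{lem}

\begin{proof}
  Fix a probability vector $\nu$. Set $\xi_r=\xi_r(\nu)\wedge M$ for
  $r\in\cR_+$, and $\xi_r=M$ otherwise. For $r\in\cR_+$, let
  \[
  e_r=q_r(\nu)\big(\rho_r+2b_r-3\nu_r\xi_r(\nu)\big).
  \]
  If $\xi_r<M$, the $r$-th term of $\Gamma(\nu,\xi)$ is at most $e_r$, because
  $v^3\geq3b_r^2v-2b_r^3$ for $v=\nu_r\xi_r$. If $\xi_r=M$, this term is at most
  $\kappa_r\rho_r/M^2$, while $e_r\geq-3\kappa_rc_+/M^2$ when $r\in\cR_+$. Since
  $\rho_r+2b_r=3b_r-\varepsilon\rho_r$, \eqref{eq:opt} gives
  \[
  \Gamma(\nu,\xi)\leq\sum_{r\in\cR_+}e_r+\frac C{M^2}
  \leq-\varepsilon\sum_{r\in\cR_+}q_r(\nu)\rho_r+\frac C{M^2}.
  \]
  Some class has $\nu_r\geq1/|\cR|$, hence $\xi_r(\nu)\leq c_+|\cR|$. So we can
  choose $\gamma$ and $M$, independent of $\nu$, such that
  $\Gamma(\nu,\xi)\leq-5\gamma$.

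  With the notation of Theorem~\ref{th:fair}, define
  \[
  \phi(t,T)=\frac1N\sum_i\dE\Big(\xi_{r(i)}
  -\frac1T\int_t^{t+T}X_i(s)\,ds\Big)_+.
  \]
  Then \eqref{eq:deficit} reads $\phi(0,T)\leq\eta$. The stationary TCP process
  of a class $r\in\cR_+$ is ergodic, with mean $\xi_r(\nu)\geq\xi_r$. By the
  ergodic theorem and Theorem~\ref{th:fair}, there is $T_\nu$ such that
  $\limsup\phi(t_N,T_\nu)<\eta/2$ along every sequence of networks with
  $N,t_N\to\infty$ and $n/N\to\nu$. Hence there are $K_\nu$ and an open
  neighborhood $O_\nu$ of $\nu$ such that $\phi(t,T_\nu)\leq\eta/2$ whenever
  $N,t\geq K_\nu$ and $n/N\in O_\nu$, for all initial rates. We may assume that
  $\Gamma(\cdot,\xi)\leq-4\gamma$ on $O_\nu$. Cutting $[K_\nu,T]$ into intervals
  of length $T_\nu$ and using the convexity of the positive part, we get
  \[
  \phi(0,T)\leq\eta/2+M(K_\nu+T_\nu)/T.
  \]
  Finitely many sets $O_\nu$ cover the simplex, so one pair $(T,K_0)$ works for
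  all populations.
\end{proof}

\subsection{A drift estimate}

Set $g_r(s)=\lambda_r\dP(S_r>s)$ and $\bar\rho(L)=\sum_r\lambda_r\dE(S_r-L)_+$,
which tends to $0$ as $L\to\infty$. Following \cite{PTFA}, we use the weights
\[
w_r=\frac{\kappa_r}{h_r^2},\qquad h_r(s)=b_r-\int_0^{s\vee0}g_r(v)\,dv
\qquad(s\in\dR).
\]
Since $\varepsilon\rho_r\leq h_r\leq b_r$, they are Lipschitz and lie between
two positive constants $w_-$ and $w_+$. Large files must be counted separately.
For $L\in[1,\infty]$, let $\chi(s)=(s-L)_+\wedge1$. Given a vector $\sigma$ of
$N$ residual sizes, which we allow to be negative, denote those of class $r$ by
$\sigma_{r,1}\geq\dots\geq\sigma_{r,n_r}$ and set
\[
V(\sigma)=\sum_r\sum_{j=1}^{n_r}\big(j^3-(j-1)^3\big)
\int_0^{\sigma_{r,j}}w_r(1-\chi)\,ds,\qquad
Y(\sigma)=\sum_i\int_0^{\sigma_i}\chi\,ds.
\]
Both functions are nondecreasing in each coordinate. They are Lipschitz for the
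$\ell^1$ norm, with constants $BN^2$ and $1$, where $B=3w_+$. If $\sigma\geq0$
and $n_r(s)$ is the number of flows of class $r$ with $\sigma_i>s$, then
\begin{equation}\label{eq:V}
  V(\sigma)=\sum_r\int_0^\infty w_r(s)(1-\chi(s))\,n_r(s)^3\,ds.
\end{equation}
For a function $\Psi$ of the residual sizes, let $\nabla_{r,S}\Psi$ be its
increment when a flow of class $r$ and size $S$ is added, and let
$\Psi^+=\sum_r\lambda_r\dE\,\nabla_{r,S_r}\Psi$.

\begin{lem}\label{le:ideal}
  Let $N\geq1$, $\sigma\geq0$, $\tau\leq1$, $\xi\in(0,M]^\cR$,
  $d_i=\xi_{r(i)}\tau/N$ and $\Xi=N^{-1}\sum_i\xi_{r(i)}\chi(\sigma_i)$. There
  is $C_0$, independent of these data and of $L$, such that
  \begin{align*}
    V(\sigma-d)-V(\sigma)+\tau V^+(\sigma)
    &\leq\tau N^2\big(\Gamma(n/N,\xi)+B\Xi+C_0/N\big),\\
    Y(\sigma-d)-Y(\sigma)+\tau Y^+(\sigma)
    &\leq\tau\big(-\Xi+\bar\rho(L)+C_0/N\big).
  \end{align*}
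\end{lem}

\begin{proof}
  The second bound follows from Taylor's formula and
  $\int_0^S\chi\leq(S-L)_+$. For the first, note that subtracting $d$ preserves
  the order within each class, and that
  \[
  \sum_j\big(j^3-(j-1)^3\big)w_r(\sigma_{r,j})
  =w_r(0)n_r^3+\int_0^\infty w_r'(s)\,n_r(s)^3\,ds.
  \]
  Since $w_r(1-\chi)$ is Lipschitz uniformly in $L$, Taylor's formula gives
  \[
  V(\sigma-d)-V(\sigma)\leq-\frac\tau N\sum_r\xi_r\Big(\frac{\kappa_rn_r^3}{b_r^2}
  +\int_0^\infty w_r'(s)\,n_r(s)^3\,ds\Big)+\tau BN^2\Xi+C\tau N.
  \]
  By \eqref{eq:V},
  $V^+(\sigma)\leq3\sum_r\int_0^\infty g_r(s)w_r(s)n_r(s)^2\,ds+CN$. Now
  $w_r'=2\kappa_rg_r/h_r^3$. With $v(s)=\xi_rn_r(s)/(Nh_r(s))$, we obtain
  \[
  3g_rw_r\,n_r(s)^2-\frac{\xi_r}Nw_r'\,n_r(s)^3
  =\frac{N^2\kappa_rg_r}{\xi_r^2}(3v^2-2v^3)\leq\frac{N^2\kappa_rg_r}{\xi_r^2}.
  \]
  As $\int_0^\infty g_r=\rho_r$, the lemma follows.
\end{proof}

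We observe $Z$ along steps whose length depends on the state. Let $K\geq T$ be
constants chosen below. From a state with $N\geq K$ flows, set $\tau=T/N$ and
let $\zeta$ be the minimum of $\tau$ and the first time of arrival or departure.
From a state with $N<K$, set $\tau=\zeta=1$. Repeating this rule defines
stopping times $0=t_0<t_1<\cdots$. They tend to infinity, because finitely many
flows are seen in any bounded interval. Let $\Sigma_t$ be the sum of $1+S$ over
the sizes $S$ of the flows arriving in $[0,t]$. Finally, set
\[
\varepsilon_0=\gamma/(8\lambda),\qquad W=V+\varepsilon_0N^3,
\]
and write $W_\infty$ for $W$ when $L=\infty$.

\begin{prop}\label{pr:drift}
  One can choose $T,K,\gamma'>0$, a function $U$ with $0\leq U(z)\leq C|z|$, and
  a set $\cS$ on which $|z|$ is bounded, with the following properties. For each
  initial state $z\notin\cS$ there is, on an extension of the probability space,
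  a random variable $\Delta$ such that
  \begin{equation}\label{eq:drift}
    U(Z_\zeta)-U(z)\leq\Delta,\qquad\dE\Delta\leq-2\gamma'\tau,\qquad
    |\Delta|\leq C(\tau+\Sigma_\tau).
  \end{equation}
  Moreover, if $N=N(z)\geq K$, then
  \begin{equation}\label{eq:driftW}
    \dE_zW_\infty(Z_\zeta)-W_\infty(z)\leq-2\gamma N^2\tau.
  \end{equation}
\end{prop}

\begin{proof}
  \emph{Step 1: linear combinations.} Let $\eta>0$, let $T,K_0$ be given by
  Lemma~\ref{le:service}, and let $z$ have $N\geq K_0\vee T$ flows. Take $\xi$
  from that lemma and $\Xi$ as in Lemma~\ref{le:ideal}. Let $u>0$ and $D\geq0$
  be such that
  \begin{equation}\label{eq:small}
    (uB+D)c_+\tau\leq u\varepsilon_0.
  \end{equation}
  Set $\Psi=uN^{-2}V+DY$, the factor $N^{-2}$ being frozen at its initial value.
  Before $\zeta$ the rates are those of a persistent network, which we continue
  up to time $\tau$; let $s=(s_i)$ be as in \eqref{eq:deficit}. Let $E$ be the
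  event that a flow arrives in $[0,\tau]$, and $(\hat r,\hat S)$ the class and
  size of the first one. Define
  \[
  \Delta_0=\Psi(\sigma-s)-\Psi(\sigma)
  +\ind_E\big(\nabla_{\hat r,\hat S}\Psi(\sigma)+8u\varepsilon_0\big).
  \]
  We claim that, almost surely,
  \begin{equation}\label{eq:step}
    uN^{-2}\big(W(Z_\zeta)-W(z)\big)+D\big(Y(Z_\zeta)-Y(z)\big)\leq\Delta_0.
  \end{equation}
  Let $\sigma'\geq0$ be the residual sizes of the initial flows at time $\zeta$.
  Null residual sizes do not contribute to $\Psi$. Since
  $\|\sigma'-(\sigma-s)\|_1\leq c_+\tau\ind_{\{\zeta<\tau\}}$, \eqref{eq:small}
  gives
  \[
  \Psi(\sigma')\leq\Psi(\sigma-s)+u\varepsilon_0\ind_{\{\zeta<\tau\}}.
  \]
  If a flow leaves at $\zeta$, the cube of the number of flows drops by at least
  $N^2$, which compensates the last term. If a flow arrives at $\zeta$, this
  cube grows by at most $7N^2$, and
  $\nabla_{\hat r,\hat S}\Psi(\sigma')\leq\nabla_{\hat r,\hat S}\Psi(\sigma)$ by
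  \eqref{eq:V}. As the factor of $\ind_E$ in $\Delta_0$ is nonnegative,
  \eqref{eq:step} holds in all cases.

  Since $\sigma-s\leq\sigma-d+(d-s)_+$, \eqref{eq:deficit} gives
  $\dE\Psi(\sigma-s)\leq\Psi(\sigma-d)+(uB+D)\eta\tau$. The term of $\Delta_0$
  containing $\ind_E$ has mean at most $\tau(\Psi^+(\sigma)+u\gamma)$.
  Lemma~\ref{le:ideal} now yields
  \begin{equation}\label{eq:mean-step}
    \frac{\dE\Delta_0}\tau\leq u\Big(-3\gamma+B\Xi+B\eta+\frac{C_0}N\Big)
    +D\Big(-\Xi+\bar\rho(L)+\eta+\frac{C_0}N\Big).
  \end{equation}
  We also have $|\Delta_0|\leq C(u+D)(\tau+\Sigma_\tau)$.

  \medskip
  \emph{Step 2: many flows.} For $L<\infty$, set
  \[
  U_0=(L^2W)^{1/3}+DY\qquad\text{and}\qquad
  u=\frac13\Big(\frac{LN^3}{W(z)}\Big)^{2/3}.
  \]
  By concavity of the cube root, $U_0(Z_\zeta)-U_0(z)$ is at most the left-hand
  side of \eqref{eq:step}. At least $N\Xi/M$ flows have $\sigma_i>L$, so
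  \eqref{eq:V} gives
  \[
  \max\Big(\varepsilon_0N^3,\frac{w_-L}{|\cR|^2}\Big(\frac{N\Xi}M\Big)^3\Big)
  \leq W(z)\leq(2w_++\varepsilon_0)LN^3.
  \]
  Hence $u\leq(L/\varepsilon_0)^{2/3}$ and $u_0\leq u\leq u_1\Xi^{-2}$, for
  positive constants $u_0,u_1$ that do not depend on $L$ or $\eta$. Take
  $D=u_1B^3/\gamma^2$. Then either $B\Xi\leq\gamma$ or $uB\leq D$, and in both
  cases
  \[
  uB\Xi\leq u\gamma+D\Xi.
  \]
  We choose $L$ large and $\eta$ small, which determines $T$ and $K_0$, and then
  $K\geq K_0\vee T$ large, in such a way that
  \[
  B\eta+\frac{C_0}K\leq\gamma,\qquad
  D\Big(\bar\rho(L)+\eta+\frac{C_0}K\Big)\leq\frac{u_0\gamma}2,\qquad
  \Big(B+\frac D{u_0}\Big)\frac{c_+T}K\leq\varepsilon_0.
  \]
  For $N\geq K$, condition \eqref{eq:small} holds and \eqref{eq:mean-step} gives
  $\dE\Delta_0\leq-u_0\gamma\tau/2$. With the same $\eta,T,K$, Step~1 applied
  with $L=\infty$, $u=1$ and $D=0$ gives \eqref{eq:driftW}.

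  \medskip
  \emph{Step 3: few flows.} The function $U_0$ can only increase at arrivals. An
  arrival of size $S$ increases it by at most $C(1+S)$: this is clear from the
  empty state, and otherwise follows from concavity and the upper bound on $u$.
  In particular $U_0(z)\leq C|z|$. Let $s_*=s_*(K)$ be given by
  Corollary~\ref{co:few}, and set
  \[
  U=U_0+D'\sum_i(\sigma_i-L')_+,\qquad
  \cS=\{z:N(z)<K\text{ and }\sigma_i\leq L'+s_*\text{ for all }i\}.
  \]
  Let $\Sigma'_t$ be the sum of $(S-L')_+$ over the arrivals in $[0,t]$, so that
  $\dE\Sigma'_t=t\bar\rho(L')$. If $N\geq K$, take
  $\Delta=\Delta_0+D'\Sigma'_\tau$. If $N<K$ and $z\notin\cS$, take
  \[
  \Delta=C\Sigma_1+D'\Sigma'_1-D's_*\ind_{E'},
  \]
  where $E'$ is the event of Corollary~\ref{co:few}. In both cases
  $U(Z_\zeta)-U(z)\leq\Delta$. Choose $D'$ such that
  $D's_*\theta\geq C\dE\Sigma_1+u_0\gamma/2$, then $L'$ such that
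  $D'\bar\rho(L')\leq u_0\gamma/4$. We obtain \eqref{eq:drift} with
  $\gamma'=u_0\gamma/8$.
\end{proof}

\subsection{From the drift estimate to total variation estimates}

Let $H$ be the hitting time of the empty state $\emptyset$.

\begin{lem}\label{le:hit}
  If the sizes have a finite moment of order $p\geq1$, then
  $\dE_zH^p\leq C(1+|z|)^p$. If they have a finite exponential moment, then
  $\dE_ze^{\alpha H}\leq Ce^{C\alpha|z|}$ for all small enough $\alpha>0$.
\end{lem}

\begin{proof}
  Let $\Delta'=\Delta+\gamma'\tau$, so that $\dE\Delta'\leq-\gamma'\tau$. In the
  first case set $\varphi(v)=|v_0+v|^p$, and in the second
  $\varphi(v)=e^{\alpha v}$. We claim that, for $v_0$ large or $\alpha$ small,
  \begin{equation}\label{eq:super}
    \dE\varphi(v+\Delta')\leq\varphi(v)\qquad(v\geq0).
  \end{equation}
  Only values $v\geq U(z)$ will be used, for which $v+\Delta'\geq0$; with this
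  restriction the case $p=1$ is immediate. For $p>1$, let $p'=p\wedge2$. Since
  $\Sigma$ is a compound Poisson process and $\tau\leq1$, we have
  $\dE(|\Delta'|^{p'}+|\Delta'|^p)\leq C\tau$. The inequality
  $|1+x|^p\leq1+px+C(|x|^{p'}+|x|^p)$ gives, with $y=v_0+v$,
  \[
  \dE\varphi(v+\Delta')-\varphi(v)\leq
  \tau\big(-p\gamma'y^{p-1}+Cy^{p-p'}+C\big),
  \]
  which is negative for $v_0$ large. In the exponential case,
  $\dE(\Delta'^2e^{\alpha|\Delta'|})\leq C\tau$ for small $\alpha$, whence
  $\dE e^{\alpha\Delta'}\leq1-\alpha\gamma'\tau+C\alpha^2\tau\leq1$.

  Let $H_\cS$ be the first of the times $t_k$ at which $Z\in\cS$. By
  \eqref{eq:drift}, \eqref{eq:super} and $\zeta\leq\tau$, the sequence
  $\varphi(U(Z_{t_k})+\gamma't_k)$, stopped at that time, is a supermartingale.
  Therefore
  \begin{equation}\label{eq:HS}
    \dE_z\varphi(\gamma'H_\cS)\leq\varphi(U(z))\leq\varphi(C|z|).
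  \end{equation}

  By Corollary~\ref{co:few}, there is an integer $j$ such that
  $\dP_z(Z_j=\emptyset)\geq\theta^j$ for all $z\in\cS$. After $H_\cS$ we make
  successive attempts. Each consists in waiting for a time $j$ and, if the
  network is then not empty, returning to $\cS$. Given the past, an attempt
  succeeds with probability at least $\theta^j$. Since $|Z_j|\leq C+\Sigma_j$
  when $Z_0\in\cS$, \eqref{eq:HS} shows that its duration has a uniformly
  bounded conditional moment of order $p$, or exponential moment, according to
  the case.

  In the first case, the $k$-th attempt contributes at most
  $C(1-\theta^j)^{(k-1)/p}$ to the $L^p$ norm of $H$, and we sum over $k$. In
  the second, for $\alpha$ small, the duration $\ell$ of an attempt satisfies
  $\dE(e^{\alpha\ell}\ind_{\text{failure}}\,|\,\text{past})\leq1-\theta^j/2$,
  and we sum a geometric series. Jensen's inequality extends the bound to all
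  smaller $\alpha$.
\end{proof}

We use the following classical result, see \cite[Chapter~VI]{Asmussen} and
\cite[Chapter~10]{Thorisson}. Consider a regenerative process started at a
regeneration time, whose cycle length has a density and a finite mean. Then its
law at time $t$ converges in total variation. The distance to the limit is
$O(t^{1-p})$ if the cycle length has a finite moment of order $p>1$, and it
decays exponentially if the cycle length has a finite exponential moment.

\begin{proof}[Proof of Theorems~\ref{th:stable} and~\ref{th:rate}]
  The process regenerates each time it becomes empty. A cycle is the sum of an
  exponential idle period and of an independent busy period, which starts with a
  single flow. Its length thus has a density and, by Lemma~\ref{le:hit}, a
  finite mean. It has a finite moment of order $p$, or a finite exponential
  moment, when the sizes do. Hence $\delta_\emptyset P_t$ converges in total
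  variation to a probability measure $\pi$, necessarily invariant, at the rates
  just recalled. By the strong Markov property,
  \[
  \TV{\delta_zP_t-\pi}\leq\dP_z(H>t/2)+\TV{\delta_\emptyset P_{t/2}-\pi}.
  \]
  With Lemma~\ref{le:hit} and Markov's inequality, this gives the convergence
  from every state, hence the uniqueness of $\pi$. It also gives
  Theorem~\ref{th:rate}, since $\min(1,x^p)\leq x^{p-1}$.

  If $N(z)<K$, then $\dE_zW_\infty(Z_1)-W_\infty(z)$ and
  $\dE_z\int_0^1N(Z_s)^2\,ds$ are bounded above by a constant. Together with
  \eqref{eq:driftW}, this shows that for all $z$,
  \[
  \dE_z\Big(W_\infty(Z_\zeta)+2\gamma\int_0^\zeta N(Z_s)^2\,ds\Big)
  \leq W_\infty(z)+C\,\dE_z\zeta.
  \]
  Summing over the steps that start before $t$, we get
  $2\gamma\int_0^t\dE_\emptyset N(Z_s)^2\,ds\leq C(t+1)$. By Fatou's lemma,
  $\int N^2\,d\pi<\infty$.

  Finally, suppose that \eqref{eq:load} fails at some link $l$. The total
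  residual size of the flows using $l$ decreases at speed at most $c_l$. So it
  dominates the workload of an M/G/1 queue with traffic intensity at least $1$,
  which tends to infinity in probability. There is then no invariant probability
  measure.
\end{proof}

\begin{rem}[Optimality]
  The exponent $p-1$ in Theorem~\ref{th:rate} cannot be increased. Suppose that
  $\sum_rg_r(s)$ is of order $s^{-p}$ at infinity, with $p>1$, so that the sizes
  have moments of all orders less than $p$. Let $B_s$ be the set of states with
  a residual size larger than $s$. The quantity $\sum_i(\sigma_i-s)_+$ is fed at
  mean rate $\bar\rho(s)$ and decreases at rate at most $c_+\ind_{B_s}$.
  Stationarity forces $\pi(B_s)\geq\bar\rho(s)/c_+$, which is of order
  $s^{1-p}$. On the other hand $\dP_\emptyset(Z_t\in B_s)\leq Cts^{-p}$. Taking
  for $s$ a large multiple of $t$ shows that $\TV{\delta_\emptyset P_t-\pi}$ is
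  at least of order $t^{1-p}$.
\end{rem}

\begin{thebibliography}{BCGMZ13}

\bibitem[ABTV06]{ABTV} E.~Altman, D.~Barman, B.~Tuffin and M.~Vojnovi\'c,
  \emph{Parallel TCP sockets: simple model, throughput and validation}, Proc.
  IEEE INFOCOM, 2006.

\bibitem[Asm03]{Asmussen} S.~Asmussen, \emph{Applied probability and queues},
  second ed., Springer, 2003.

\bibitem[BCDM04]{BCDM} F.~Baccelli, A.~Chaintreau, D.~De~Vleeschauwer and
  D.~McDonald, \emph{A mean-field analysis of short lived interacting TCP
  flows}, Proc. ACM SIGMETRICS, 2004.

\bibitem[BCGMZ13]{BCGMZ} J.-B.~Bardet, A.~Christen, A.~Guillin, F.~Malrieu and
  P.-A.~Zitt, \emph{Total variation estimates for the TCP process}, Electron. J.
  Probab. \textbf{18} (2013), arXiv:1112.6298.

\bibitem[BH05]{BH} F.~Baccelli and D.~Hong, \emph{Interaction of TCP flows as
  billiards}, IEEE/ACM Trans. Networking \textbf{13} (2005).

\bibitem[BM01]{BM} T.~Bonald and L.~Massouli\'e, \emph{Impact of fairness on
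  Internet performance}, Proc. ACM SIGMETRICS, 2001, 82--91.

\bibitem[Bra10]{Bramson} M.~Bramson, \emph{Network stability under max-min fair
  bandwidth sharing}, Ann. Appl. Probab. \textbf{20} (2010), 1126--1176.

\bibitem[CMP10]{CMP} D.~Chafa\"i, F.~Malrieu and K.~Paroux, \emph{On the long
  time behavior of the TCP window size process}, Stochastic Process. Appl.
  \textbf{120} (2010).

\bibitem[Dav93]{Davis} M.~H.~A.~Davis, \emph{Markov models and optimization},
  Chapman \& Hall, 1993.

\bibitem[DGR02]{DGR} V.~Dumas, F.~Guillemin and Ph.~Robert, \emph{A Markovian
  analysis of additive-increase multiplicative-decrease algorithms}, Adv. in
  Appl. Probab. \textbf{34} (2002), 85--111.

\bibitem[FW20]{FW} Y.~Fu and R.~J.~Williams, \emph{Stability of a subcritical
  fluid model for fair bandwidth sharing with general file size distributions},
  Stoch. Syst. \textbf{10} (2020), 251--273.

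\bibitem[GR09]{GR} C.~Graham and Ph.~Robert, \emph{Interacting multi-class
  transmissions in large stochastic networks}, Ann. Appl. Probab. \textbf{19}
  (2009).

\bibitem[GRV09]{GRV} C.~Graham, Ph.~Robert and M.~Verloop, \emph{Stability
  properties of networks with interacting TCP flows}, arXiv:0906.2615.

\bibitem[GRZ04]{GRZ} F.~Guillemin, Ph.~Robert and B.~Zwart, \emph{AIMD
  algorithms and exponential functionals}, Ann. Appl. Probab. \textbf{14}
  (2004), 90--117.

\bibitem[KK02]{KK} A.~A.~Kherani and A.~Kumar, \emph{Stochastic models for
  throughput analysis of randomly arriving elastic flows in the Internet}, Proc.
  IEEE INFOCOM, 2002.

\bibitem[KMT98]{KMT} F.~P.~Kelly, A.~K.~Maulloo and D.~K.~H.~Tan, \emph{Rate
  control for communication networks: shadow prices, proportional fairness and
  stability}, J. Oper. Res. Soc. \textbf{49} (1998), 237--252.

\bibitem[LSS08]{LSS} X.~Lin, N.~B.~Shroff and R.~Srikant, \emph{On the
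  connection-level stability of congestion-controlled communication networks},
  IEEE Trans. Inform. Theory \textbf{54} (2008).

\bibitem[MR99]{MR99} L.~Massouli\'e and J.~Roberts, \emph{Bandwidth sharing:
  objectives and algorithms}, Proc. IEEE INFOCOM, 1999, 1395--1403.

\bibitem[MR00]{MR00} L.~Massouli\'e and J.~Roberts, \emph{Bandwidth sharing and
  admission control for elastic traffic}, Telecommunication Systems \textbf{15}
  (2000).

\bibitem[MS10]{MS} C.~Moallemi and D.~Shah, \emph{On the flow-level dynamics of
  a packet-switched network}, arXiv:1003.0929.

\bibitem[PTFA12]{PTFA} F.~Paganini, A.~Tang, A.~Ferragut and L.~L.~H.~Andrew,
  \emph{Network stability under alpha fair bandwidth allocation with general
  file size distribution}, IEEE Trans. Automat. Control \textbf{57} (2012).

\bibitem[Tho00]{Thorisson} H.~Thorisson, \emph{Coupling, stationarity, and
  regeneration}, Springer, 2000.

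\bibitem[VLK01]{VLK} G.~de~Veciana, T.-J.~Lee and T.~Konstantopoulos,
  \emph{Stability and performance analysis of networks supporting elastic
  services}, IEEE/ACM Trans. Networking \textbf{9} (2001).

\end{thebibliography}

\end{document}
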